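\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\ind}{\operatorname{ind}}

\title[Block-Toeplitz minors and cluster variables]
{Block-Toeplitz minors, skew-shape modules, and cluster variables in type $\widehat{A}_{n-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
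For every $n\geq 2$ we show that each non-zero block-Toeplitz minor of the unipotent loop group of $\SL_n$ is the value of the Geiss-Leclerc-Schr\"oer $\varphi$-map on a skew-shape module, and we extend the formula to cylindric shapes. We then determine, for every unipotent cell, exactly which minors are cluster monomials. The main step is to prove that rigid skew-shape modules are reachable by mutation. For $n=2$ the minors which are cluster variables all come from differences of staircases. Already for $n=3$ they include functions which are not generalized minors of fundamental representations.
\end{abstract}

\maketitle

\section*{Introduction:}

The $\varphi$-map of Geiss, Leclerc and Schr\"oer attaches a function on a maximal unipotent group to each nilpotent module over a preprojective algebra. In \cite{Scott} J. Scott computed it in type $\widehat{A}_1$ for the module of a partition $\lambda$. Her main theorem says that the result is the minor $\Delta^{(i)}_{\emptyset,\lambda}$ of a block-Toeplitz matrix. She conjectured that these minors are among the cluster variables attached to unipotent cells.

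The cluster algebras in question were constructed for all symmetric Kac-Moody groups in \cite{GLS2}, following \cite{BIRS}. There the $\varphi$-map is evaluated on a distinguished family of cluster variables, all of which are generalized minors. Further generalized minors appear in the work of Leclerc \cite{L}, M\'enard \cite{M} and Bi \cite{Bi} on Richardson varieties, and of Rupel, Stella and Williams \cite{RSW} on Coxeter double Bruhat cells. For Grassmannians every Pl\"ucker coordinate is a cluster variable \cite{Scott0}, and compatibility is governed by weak separation \cite{LZ,OPS}.

This paper extends Scott's theorem to all minors in all types $\widehat{A}_{n-1}$, and decides for each minor and each cell whether the minor is a cluster monomial. We first fix notation.

Let $n\geq2$. A module over the preprojective algebra $\Lambda$ of type $\widehat{A}_{n-1}$ is a $\Z/n$-graded complex vector space with commuting operators $x$ and $y$ of degrees $-1$ and $+1$. Modules are finite dimensional and nilpotent unless we say otherwise. The simple module in degree $i$ is $S_i$, and $M$ is {\it rigid} if $\Ext^1(M,M)=0$. Let $\cF_{\bf d}(M)$ be the variety of composition series $0=M_0\subset M_1\subset\cdots$ of $M$ with $M_k/M_{k-1}\simeq S_{d_k}$.

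Let $U_+$ be the group of $g\in\SL_n(\C[t])$ with $g(0)$ upper unitriangular. The {\it block-Toeplitz matrix} $T_g$ is the $\Z\times\Z$ matrix whose $(j+kn,\,j'+k'n)$ entry is the coefficient of $t^{k'-k}$ in $g_{jj'}$, for $1\leq j,j'\leq n$. Let $E_i$ have entry $1$ at $(c,c+1)$ for all $c\equiv i \bmod n$ and $0$ elsewhere, and let $x_i(z)\in U_+$ have matrix $1+zE_i$. The function $\varphi_M$ is determined by
\[
\varphi_M\big(x_{i_1}(z_1)\cdots x_{i_l}(z_l)\big)=
\sum_{{\bf j}\in\Z^l_{\geq0}}\chi\big(\cF_{\bf i^j}(M)\big)\,
\frac{z_1^{j_1}\cdots z_l^{j_l}}{j_1!\cdots j_l!},
\]
where ${\bf i^j}$ repeats each letter $i_k$ exactly $j_k$ times.

Let $\Delta_{I,J}(g)$ be the minor of $T_g$ with rows $I=\{u_0>\dots>u_{m-1}\}$ and columns $J=\{v_0>\dots>v_{m-1}\}$. It vanishes on $U_+$ unless $u_s\leq v_s$ for all $s$, which we assume from now on. Its {\it shape} is
\[
\theta(I,J)=\{(c,s)\mid u_s\leq c<v_s\}.
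\]
The box $(c,s)$ lies in row $s$ and on diagonal $c$, and its {\it residue} is $c \bmod n$. For $u_s=\mu_s+i-s$ and $v_s=\lambda_s+i-s$ this is the skew diagram $\lambda/\mu$.

\begin{Def}
The {\bf skew-shape module} $M_\theta$ has a basis vector $\e_{c,s}$ of degree $c \bmod n$ for each box of $\theta$, with
\[
x\,\e_{c,s}=\e_{c-1,s},\qquad y\,\e_{c,s}=\e_{c+1,s-1}.
\]
Vectors indexed outside $\theta$ are zero.

Let $N$ be a multiple of $n$ exceeding $m$, $u_0-u_{m-1}$ and $v_0-v_{m-1}$, and let $\eta\in\C^*$. Continue the shape periodically by $u_{s+m}=u_s-N$ and $v_{s+m}=v_s-N$, and impose $\e_{c-N,s+m}=\eta\,\e_{c,s}$. The result is the {\bf cylindric module} $M^{N,\eta}_{I,J}$.
\end{Def}

In either case a {\it standard tableau} is an ordering of the boxes in which each box comes after its images under $x$ and $y$.

\begin{Thm}\label{euler}
Let $M$ be a skew-shape module, or a cylindric module with $\gcd(m,N/n)=1$. Then $\chi(\cF_{\bf d}(M))$ is the number of standard tableaux with residue sequence ${\bf d}$.
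\end{Thm}

\begin{Thm}\label{minor}
For all $n$, $I$ and $J$ we have $\varphi_{M_{\theta(I,J)}}=\Delta_{I,J}$. More generally, if $\gcd(m,N/n)=1$ then $\varphi_{M^{N,\eta}_{I,J}}(g)$ is the coefficient of $\tau^0$ in
\[
\det\Big(\sum_{k\in\Z}T_g(u_s,\,v_{s'}+kN)\,\tau^k\Big)_{0\leq s,s'<m}.
\]
\end{Thm}

The two theorems of \cite{Scott} are the case $n=2$, $\mu=\emptyset$. Taking $N=n$ gives, up to sign, every non-zero Fourier coefficient of every proper minor of the matrix $g(t)$. The proofs, in section (3), are short and use known techniques. Skew shapes in finite type $A$ are treated in \cite[\S8.3]{GLS1}, and the torus action is used as in \cite{CI,H}. The determinant is of the kind introduced in \cite{GK}; related tableau formulas define the loop Schur functions of \cite{LP,LPS}.

Most of our work goes into the next theorem. For an affine permutation $w$, let $\cC_w$ be the category of $\Lambda$-modules and $\cA_w$ the cluster algebra constructed in \cite{GLS2}. The coordinate ring of the unipotent cell of $w$ is obtained from $\cA_w$ by inverting the frozen variables, which we count as cluster variables. We regard $\cA_w$ as an algebra of functions on $U_+$, so an equality with a minor is meant on $U_+$ and not merely after restriction to the cell. Section (1) defines the {\it inversions} of a shape, and a periodic form of weak separation which we call being {\it non-crossing}.

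\begin{Thm}\label{main}
Let $w$ be an affine permutation and $\theta=\theta(I,J)$. The following are equivalent.
\begin{enumerate}
\item $\Delta_{I,J}$ is a cluster monomial of $\cA_w$.
\item $M_\theta$ is rigid and lies in $\cC_w$.
\item $\theta$ is non-crossing, and $w(j)>w(j')$ for every inversion $(j,j')$ of $\theta$.
\end{enumerate}
When these hold, $\Delta_{I,J}$ is a cluster variable if and only if $\theta$ is connected.
\end{Thm}

A product of minors is again a minor, as one sees by translating the index sets far apart by multiples of $n$. So Theorem \ref{main} also decides when several minors lie in a common cluster.

For a single variable the criterion is simpler. Call $(I,J)$ {\it connected} if $u_0<v_0$ and $u_s\leq v_{s+1}$ for $0\leq s<m-1$. Every non-zero minor is a product of minors of this kind.

\begin{Thm}\label{variables}
Let $(I,J)$ be connected, let $p=\min I$ and $q=\max J$, and let $a$ and $b$ be the indicator functions of $J$ and $I$ respectively. Then $\Delta_{I,J}$ is a cluster variable of some $\cA_w$ if and only if
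\begin{itemize}
\item[(A)] $a_j\geq a_{j+n}$ whenever $p\leq j\leq q-n$, and
\item[(B)] for no $k\geq1$ does $(b_j-b_{j+kn})_{p\leq j\leq q-kn}$ contain $1,-1,1$ as a subsequence.
\end{itemize}
\end{Thm}

\begin{Cor}\label{two}
The minor of a non-empty partition $\lambda$ is a cluster variable if and only if $\lambda$ is an $n$-core. For $n=2$, a minor is a cluster variable if and only if its shape is a connected difference of two staircases.
\end{Cor}

Thus Scott's conjecture holds precisely for the staircase partitions. Section (2) shows that crossings detect extensions. Section (4) develops the tools for mutation, and section (5) proves Theorems \ref{main} and \ref{variables}.

\section{Shapes and Crossings:}

A {\it path} is a function $A:\Z\to\Z$ whose {\it steps} $a_j=A(j-1)-A(j)$ lie in $\{0,1\}$. We extend paths to $\R$ by linear interpolation. Two paths $A\geq B$ which agree outside a bounded set enclose the shape
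\[
A/B=\{(c,s)\in\Z^2\mid B(c)\leq s<A(c)\}.
\]
The shape $\theta(I,J)$ arises from $A(c)=\#\{j\in J\mid j>c\}$ and $B(c)=\#\{j\in I\mid j>c\}$. Conversely every $A/B$ is a vertical translate of some $\theta(I,J)$. The steps of $B$ are written $b_j$.

The shape is {\it connected} if its occupied diagonals form a non-empty interval $[p,q-1]$. We then call $[p,q]$ its {\it window}. We have
\[
(a_p,b_p)=(0,1),\qquad (a_q,b_q)=(1,0).
\]
The steps outside the window do not affect the shape. We normalize them to be $1$ on the left and $0$ on the right.

\begin{Def}
An {\bf inversion} of $A/B$ is a pair $j<j'$ such that $a_j=0$, $a_{j'}=1$, and $A>B$ on $[j,j'-1]$.
\end{Def}

A {\it pit} of a piecewise linear function is a compact interval, possibly a point, on which the function is constant and smaller than at all nearby points outside the interval. A {\it peak} is a pit of the negative of the function.

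\begin{Def}
Given shapes $A/B$ and $A'/B'$, set
\[
D=A-A',\quad E=B-B',\quad H=\max(D,E),\quad h=\min(D,E),
\]
and let $\Omega\subset\R$ be the open set where $A>B$ and $A'>B'$. The shapes {\bf cross} if $\Omega$ contains a pit of $H$ or a peak of $h$. A shape $\theta$ is {\bf non-crossing} if it crosses none of its translates $\theta+(kn,0)$, $k\in\Z$.
\end{Def}

Crossing is symmetric and no shape crosses itself, so only $k\geq1$ matters. Crossing is also preserved by the {\it half-turn}, which replaces $A(c),B(c)$ by $-B(-c),-A(-c)$.

\begin{Prop}\label{AB}
Let $\theta$ be connected.
\begin{enumerate}
\item If $\theta$ satisfies {\rm(A)}, then it is non-crossing if and only if it satisfies {\rm(B)}.
\item If $\theta$ is non-crossing, then $\theta$ or its half-turn satisfies {\rm(A)}.
\end{enumerate}
\end{Prop}

\begin{proof}
Compare $\theta$ with $\theta+(kn,0)$. If $kn>q-p$ then $\Omega$ is empty and the corresponding conditions on steps are vacuous. Otherwise $\overline\Omega=[c_0,c_1]$ with $c_0=p-1+kn$ and $c_1=q$. The successive slopes of $D$ and $E$ on this interval are $a_j-a_{j+kn}$ and $b_j-b_{j+kn}$, for $p\leq j\leq q-kn$. Since $D-E=(A-B)-(A'-B')$,
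\begin{equation}\label{ends}
D(c_0)>E(c_0),\qquad D(c_1)<E(c_1).
\end{equation}
There is no crossing exactly when, on $[c_0,c_1]$, the function $H$ rises and then falls while $h$ falls and then rises. Here and below monotonicity is meant weakly.

(1) By (A), $D$ is increasing. If the slopes of $E$ avoid $1,-1,1$, then $E$ falls, rises, and falls. By \eqref{ends} we have $E<D$ throughout the first phase and $E>D$ throughout the third. So $H$ rises in the first two phases and falls in the third, while $h$ falls in the first and rises in the other two. There is no crossing.

If $1,-1,1$ occurs, choose $c_-<c'<c''<c_+$ in $[c_0,c_1]$ with
\[
E(c_-)<E(c')>E(c'')<E(c_+).
\]
If $D(c')\geq E(c')$ then $h$ has a peak between $c_-$ and $c''$. If $D(c'')\leq E(c'')$ then $H$ has a pit between $c'$ and $c_+$. In the remaining case $D$ and $E$ take a common value $\gamma$ at some point between $c'$ and $c''$, and \eqref{ends} gives $h(c_0)<\gamma<H(c_1)$. If $E(c')>\gamma$ then $H$ has a pit between $c'$ and $c_1$. Otherwise $E(c'')<\gamma$, and $h$ has a peak between $c_0$ and $c''$.

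(2) Take $k=1$. Let $c'$ and $c''$ be the first and last points of $[c_0,c_1]$ at which $D=E$. By \eqref{ends}, either $h(c')>h(c_0)$ or $H(c')<H(c_0)$.

In the first case $h$ is increasing on $[c',c_1]$. Hence $H(c_1)>h(c_1)\geq h(c'')=H(c'')$, and so $H$ is increasing on $[c_0,c'']$. Now $D$ equals $H$ before $c'$, equals $h$ after $c''$, and agrees piecewise with one of them in between. So $D$ is increasing, which is (A). In the second case the same argument with all inequalities reversed shows that $E$ is decreasing. This is (A) for the half-turn.
\end{proof}

The next lemma supplies the residue used in the induction of section (5). An {\it $i$-pair} is a pair $(c,c+1)$ with $c\equiv i\bmod n$.

\begin{lemma}\label{pivot}
Let $\theta$ be connected and satisfy {\rm(A)} and {\rm(B)}. Let $i\geq p$ be minimal with $(a_{i+1},b_{i+1})\neq(0,1)$. Let $\sigma$ and $\rho$ be the numbers of $i$-pairs on which $b$ reads $(1,0)$ and $(0,1)$ respectively.
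\begin{enumerate}
\item Each $i$-pair lies entirely inside or entirely outside the window, and satisfies $a_c\leq a_{c+1}$.
\item If $\sigma=0$ then $(i,i+1)$ is an inversion of $\theta$.
\item $\sigma\leq1$ or $\rho\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $i<q$, and $(a_j,b_j)=(0,1)$ on $[p,i]$. By (A), $a_j=1$ for all $j\equiv q$ in the window. So $[p,i]$ misses the residue class of $q$ and has fewer than $n$ elements. Hence $i\not\equiv q$, $i\not\equiv p-1$, and $i$ is the first member of its class in the window. By (A) again, $a$ vanishes on this class inside the window. This proves (1). If $\sigma=0$ then $b_{i+1}=1$, which forces $a_{i+1}=1$ and proves (2).

For (3), list the $i$-pairs in the window and record their {\it states}
\[
(X_t,Y_t)=(b_{i+tn},\,b_{i+1+tn}),\qquad t=0,1,\dots
\]
By (B), for each $k\geq1$ the sequence
\[
X_0-X_k,\quad Y_0-Y_k,\quad X_1-X_{k+1},\quad Y_1-Y_{k+1},\quad\dots
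\]
avoids $1,-1,1$. Taking $k=1$ shows that neither $X$ nor $Y$ contains $1,0,1,0$ as a subsequence.

Suppose that $t_1<t_2$ have state $(0,1)$ and $r_1<r_2$ have state $(1,0)$. Since $X_0=1$, the zeros of $X$ form an interval $[\alpha,\beta]$. It contains $t_1,t_2$ but neither of $r_1,r_2$. Each of the three possible cases contradicts (B).

If $r_1<\alpha-1$, take $k=t_1-r_1$. The terms $X_{r_1}-X_{t_1}$, $Y_{r_1}-Y_{t_1}$ and $X_{r_1+1}-X_{t_1+1}$ are $1,-1,1$.

If $r_1=\alpha-1$, then $r_2>\beta$. Take $k=1$. The term $X_{r_1}-X_{r_1+1}=1$ is followed by a term $-1$ from an ascent of $Y$ between $r_1$ and $t_1$. That is followed by a term $1$ from a descent of $Y$ between $t_1$ and $r_2$.

If $r_1>\beta$, then $Y_{t_1+1}=1$ and $Y_{r_1+1}=0$, because $Y$ avoids $1,0,1,0$. So $t_1,t_1+1$ have state $(0,1)$ and $r_1,r_1+1$ have state $(1,0)$. Taking $k=r_1-t_1$ gives the terms $-1,1,-1,1$.
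\end{proof}

\section{Skew-Shape Modules over $\Lambda$:}

For a path $A$, let $L_A$ be the infinite dimensional module spanned by the $\e_{c,s}$ with $s<A(c)$. Then $M_{A/B}=L_A/L_B$.

Grade $M_\theta$ by $c+Ks$, with $K$ so large that distinct boxes have distinct degrees. A graded direct summand is then spanned by a union of connected components. By \cite{GG}, a graded indecomposable module is indecomposable, and its grading is unique up to isomorphism and shift. So $M_\theta$ is indecomposable exactly when $\theta$ is connected, and in that case it determines $\theta$ up to translation.

We shall use Crawley-Boevey's formula \cite[Lemma 1]{CB}
\begin{equation}\label{CB}
\dim\Ext^1(X,Y)=\dim\Hom(X,Y)+\dim\Hom(Y,X)-(X,Y),
\end{equation}
where $(X,Y)$ is the Cartan pairing of the dimension vectors. In particular the vanishing of $\Ext^1$ is a symmetric condition.

The next proposition is an analogue of the weak separation criterion of \cite{JKS}. Compare also the criterion for ladder representations in \cite{LM}.

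\begin{Prop}\label{ext}
$\Ext^1(M_\theta,M_{\theta'})=0$ if and only if $\theta$ crosses none of the shapes $\theta'+(kn,0)$. In particular $M_\theta$ is rigid if and only if $\theta$ is non-crossing.
\end{Prop}

\begin{proof}
Let $C_j$ be the space of linear maps $M_\theta\to M_{\theta'}$ of degree $j \bmod n$. Writing an extension in block triangular form identifies $\Ext^1$ with the middle cohomology of
\[
C_0\longrightarrow C_{-1}\oplus C_1\longrightarrow C_0,\qquad
f\mapsto([x,f],[y,f]),\qquad (f',f'')\mapsto[y,f']-[x,f''].
\]
The $\Z^2$-grading by boxes splits this complex into summands indexed by the translates of $\theta'$ by $n\Z\times\Z$. Write $\theta=A/B$, and consider the summand for a translate $A'/B'$.

Tile the plane by the parallelograms whose edges are the arrows $(c,s)\to(c-1,s)$ and $(c,s)\to(c+1,s-1)$. Each vertex, edge and face has a source and a sink. The summand has a basis indexed by the cells with source in $A/B$ and sink in $A'/B'$, and its differential is the cellular coboundary. For paths $P,Q$, the cells whose source satisfies $s<P(c)$ and whose sink satisfies $s\geq Q(c)$ form the closed subcomplex
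\[
W_{PQ}=\{(c,s)\in\R^2\mid Q(c)\leq s\leq P(c)-1\}.
\]
So the summand computes the relative cohomology of $(W_{AB'},\,W_{AA'}\cup W_{BB'})$. Moreover $W_{AA'}\cap W_{BB'}=W_{BA'}$.

Projection to the $c$-axis is a homotopy equivalence from $W_{PQ}$ to $\{P-Q\geq1\}\subset\R$. In particular $H^1(W_{AB'})=0$. Put $G=A-B'$ and $F=B-A'$. The middle cohomology of our summand is therefore that of
\begin{equation}\label{levels}
H^0\{G\geq t\}\longrightarrow H^0\{D\geq t\}\oplus H^0\{E\geq t\}\longrightarrow H^0\{F\geq t\}
\end{equation}
with $t=1$. Translating $A'/B'$ vertically produces all other integers $t$.

The sets $\{D\geq t\}$ and $\{E\geq t\}$ have union $\{H\geq t\}$ and intersection $\{h\geq t\}$. Their Mayer--Vietoris sequence in degree zero is short exact, since they lie in a line. Hence \eqref{levels} is exact if and only if both of the following hold:
\begin{itemize}
\item[(i)] each component of $\{G\geq t\}$ contains at most one component of $\{H\geq t\}$;
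\item[(ii)] each component of $\{h\geq t\}$ meets $\{F\geq t\}$.
\end{itemize}
Note that $G-H=h-F=\min(A-B,\,A'-B')$, which is positive exactly on $\Omega$.

If (i) fails, some gap between two components of $\{H\geq t\}$ lies in $\Omega$, and it contains a pit of $H$. If (ii) fails, the offending component lies in the bounded set $\Omega$, and it contains a peak of $h$. In both cases the shapes cross.

Conversely, suppose that they cross. A peak of $h$ in $\Omega$ with integer value $t$ violates (ii). A pit of $H$ in $\Omega$ with integer value $t-1$ is an interval $[c',c'']$ with integer endpoints, and $H(c'-1)=H(c''+1)=t$. Then $G\geq t$ at all integers of $[c'-1,c''+1]$, hence on that whole interval, so (i) fails. Finally, a pit or peak with non-integer value is the midpoint of a unit interval on which $D$ and $E$ have opposite slopes. At both ends of this interval $H$ takes the same integer value $t$. So $G\geq t$ on the interval, and again (i) fails.
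\end{proof}

We also need the reflection functors at a vertex $i$; see \cite[\S2.2]{BK}. A module $X$ gives a complex
\[
X_i\xrightarrow{\ {\rm out}=(x,y)\ }X_{i-1}\oplus X_{i+1}\xrightarrow{\ {\rm in}=(y,-x)\ }X_i.
\]
The functor $\Sigma_i^+$ replaces $X_i$ by $\ker({\rm in})$, and $\Sigma_i^-$ replaces it by $\operatorname{coker}({\rm out})$. Both keep the composite ${\rm out}\circ{\rm in}$ unchanged. They restrict to inverse equivalences
\[
\Sigma_i^+:\ \{X\mid\Hom(X,S_i)=0\}\ \rightleftarrows\ \{X\mid\Hom(S_i,X)=0\}\ :\Sigma_i^-.
\]
Both subcategories are closed under extensions, and the two functors are exact on them by the snake lemma. So these equivalences preserve $\Ext^1$.

\begin{lemma}\label{reflectshape}
Let $\theta=A/B$, and suppose that neither $a$ nor $b$ reads $(1,0)$ on an $i$-pair. Define $A^\flat$ by lowering $A(c)$ by one for each $i$-pair $(c,c+1)$ on which $a$ reads $(0,1)$. Define $B^\flat$ likewise, and put $\theta^\flat=A^\flat/B^\flat$. Then $\Hom(S_i,M_\theta)=0$ and $\Sigma_i^-M_\theta\simeq M_{\theta^\flat}$.
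\end{lemma}

\begin{proof}
The hypothesis says that no box of residue $i$ can be added to $L_A$ or to $L_B$. For $L_B$ this gives $\Hom(S_i,M_\theta)=0$.

In $L_A$ the kernel of ${\rm in}$ is spanned by the pairs $(\e_{c-1,s},\e_{c+1,s-1})$ with $c\equiv i$ and both entries in $L_A$. By hypothesis $\e_{c,s}$ then lies in $L_A$, so $\ker({\rm in})=\operatorname{im}({\rm out})$. Hence $\Sigma_i^-L_A$ is the submodule of $L_A$ obtained by replacing its degree $i$ part by the image of ${\rm in}$. This is $L_{A^\flat}$. The same holds for $B$, and $\Sigma_i^-$ is right exact.
\end{proof}

The steps of $\theta^\flat$ are obtained from those of $\theta$ by exchanging the two members of each $i$-pair.

\section{Evaluation of Euler Characteristics and Minors:}

Take $N/n$ to be a prime so large that $N>v_0-u_{m-1}$ and $N/n>m$. Then $M^{N,\eta}_{I,J}=M_{\theta(I,J)}$. Since $T_g$ is upper triangular, the entries of the determinant in Theorem \ref{minor} involve no negative powers of $\tau$, and its constant term is $\Delta_{I,J}$. So it suffices to treat a cylindric module $M=M^{N,\eta}_{I,J}$.

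\medskip\noindent
{\bf Proof of Theorem \ref{euler}:}
Let $\C^*$ act on $\e_{c,s}$ with weight $mc+Ns$, which is well defined on the cylinder. The operators $x$ and $y$ are homogeneous, of weights $-m$ and $m-N$. So $\C^*$ acts on $\cF_{\bf d}(M)$, and the Euler characteristic equals that of the fixed locus.

Two boxes with the same residue and weight differ by a vector $(kn,l)$ with $mk+(N/n)l=0$. By coprimality this vector is a multiple of $(-N,m)$, so the two boxes coincide on the cylinder. Hence every $\C^*$-stable submodule is spanned by basis vectors. The fixed composition series are therefore the standard tableaux with residue sequence ${\bf d}$. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{minor}:}
Let $U_+$ act on the right on the space with basis $(\psi_u)_{u\in\Z}$ by $\psi_u g=\sum_vT_g(u,v)\psi_v$. This action commutes with $\tau:\psi_u\mapsto\psi_{u+N}$, so it passes to the $m$-th exterior power over $\C[\tau^{\pm1}]$. The vectors
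\[
\psi_K=\psi_{k_0}\wedge\dots\wedge\psi_{k_{m-1}},\qquad k_0>\dots>k_{m-1}>k_0-N,
\]
form a $\C$-basis of this exterior power. Indeed, the tuples $K$ with a given set of residues modulo $N$ form a single orbit of
\[
(k_0,\dots,k_{m-1})\longmapsto(k_{m-1}+N,k_0,\dots,k_{m-2}),
\]
and this operation multiplies $\psi_K$ by $(-1)^{m-1}\tau$. It follows that the coefficient of $\psi_J$ in $\psi_Ig$ is the constant term in the theorem.

Now $x_i(z)$ acts as $\exp(zE_i)$, where $E_i$ acts as a derivation. It sends $\psi_K$ to the sum of the wedges obtained by raising one entry $k_s\equiv i$ by one. Such a wedge is zero if the new tuple violates the inequalities above, and is a basis vector otherwise.

The tuples $K$ between $I$ and $J$ correspond to the submodules of $M$ spanned by basis vectors, and raising $k_s$ adds the box $(k_s,s)$. So the coefficient of $\psi_J$ in $\psi_IE_{d_1}E_{d_2}\cdots$ counts standard tableaux with residue sequence ${\bf d}$. Expanding the exponentials and applying Theorem \ref{euler} finishes the proof. \qed

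\begin{Rem}
Coprimality cannot be dropped. Take $n=m=2$, $N=4$, $I=\{2,0\}$ and $J=\{4,2\}$. No tableau has residue sequence $0101$. But $x$ and $y$ are isomorphisms from the odd part to the even part, and the two eigenlines of $x^{-1}y$ give two composition series of this type.
\end{Rem}

\begin{Rem}
The refinement of Theorem \ref{euler} to point counts proposed in \cite[Conjecture 1]{Scott} is false. Take $n=2$, $\lambda=(3,3,3)$ and ${\bf d}=010101010$. Over any field the module is the polynomial ring in $x,y$ modulo $(x^3,y^3)$. Let $\mathfrak m$ be its maximal ideal.

Working down from the top gives $M_8=\mathfrak m$, $M_7=(f)+\mathfrak m^2$, $M_6=(f)$ and $M_5=f\mathfrak m$, for a non-zero linear form $f=\alpha x+\beta y$. Dually, $M_1,\dots,M_4$ are the annihilators of the same ideals for a second form $\gamma x+\delta y$. Thus $M_4$ is spanned by $\mathfrak m^3$ and $\gamma^2x^2-\gamma\delta xy+\delta^2y^2$. The condition $M_4\subset M_5$ cuts out the curve
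\[
(\beta\gamma)^2+(\beta\gamma)(\alpha\delta)+(\alpha\delta)^2=0
\]
in $\mathbb P^1\times\mathbb P^1$. Over $\mathbb F_\ell$ it has $2\ell$ points if $\ell\equiv1 \bmod 3$, and $2$ points if $\ell\equiv2\bmod3$. This count is not a polynomial in $\ell$.
\end{Rem}

\section{Unipotent Cells and Reachability:}

Let $s_i$ be the permutation of $\Z$ which exchanges the members of every $i$-pair. Affine permutations are the products of the $s_i$. Let $\alpha_i$ be the dimension vector of $S_i$. For an affine permutation $w$, define a linear form on dimension vectors by $f_w(\alpha_c)=w(c)-w(c+1)$.

Fix a reduced expression $w=s_{i_r}\cdots s_{i_1}$. Start from the empty partition, with corner residue $i_k$, and add all addable boxes of residue $i_k$, then all of residue $i_{k-1}$, and so on down to $i_1$. Let $V_k$ be the module of the resulting partition. This is the iterated socle of an injective module denoted $V_k$ in \cite[\S2.4]{GLS2}. Put $V=V_1\oplus\dots\oplus V_r$. Then $\cC_w$ is the category of quotients of finite sums of copies of $V$. We use the following published results.

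\begin{itemize}
\item[(C1)] \cite{BIRS}, \cite[\S2]{GLS2}. The category $\cC_w$ is closed under extensions. It is Frobenius, and its stable category is $2$-Calabi-Yau. Its indecomposable projective objects are the $V_k$ for which $k$ is the largest index carrying the letter $i_k$. A rigid object has at most $r$ non-isomorphic indecomposable summands, with equality exactly when it is cluster-tilting, and $V$ is cluster-tilting. Each non-projective indecomposable summand of a cluster-tilting object can be exchanged in exactly one way. This is {\it mutation}. The mutation class of $V$ depends only on $w$.
\end{itemize}
A module is {\it reachable} in $\cC_w$ if it lies in $\add T$ for some $T$ in this class.
\begin{itemize}
\item[(C2)] \cite[\S3, \S13]{GLS2}. The cluster monomials of $\cA_w$ are the $\varphi_R$ with $R$ reachable, and the cluster variables are those with $R$ also indecomposable. The suspension $V[1]$ in the stable category is reachable. Hence $[1]$ preserves reachability.
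\item[(C3)] \cite[Theorem 4]{GLS3}. If $T$ is a reachable cluster-tilting object and $X\in\cC_w$, then $\varphi_X$ is a Laurent monomial in the cluster of $T$ multiplied by
\[
\sum_{\bf e}\chi\big(\operatorname{Gr}_{\bf e}\Ext^1(T,X)\big)\,\hat y^{\bf e}.
\]
Here $\operatorname{Gr}_{\bf e}$ is the Grassmannian of $\End(T)$-submodules of dimension vector ${\bf e}$, and the $\hat y_k$ are multiplicatively independent Laurent monomials in the cluster.
\item[(C4)] \cite[\S5]{BKT}. A module lies in $\cC_w$ if and only if $f_w$ is positive on the dimension vector of each of its non-zero quotients.
\end{itemize}

\begin{lemma}\label{member}
$M_\theta\in\cC_w$ if and only if $w(j)>w(j')$ for every inversion $(j,j')$ of $\theta$.
\end{lemma}

\begin{proof}
Let $(j,j')$ be an inversion of $\theta=A/B$. Lowering $A$ by one on $[j,j'-1]$ gives a path $C$ with $B\leq C\leq A$. The ribbon $A/C$ gives a quotient of $M_\theta$ with dimension vector $\alpha_j+\dots+\alpha_{j'-1}$. On this vector $f_w$ takes the value $w(j)-w(j')$.

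By (C4), it remains to show that the dimension vector of any quotient is a sum of such vectors. The quotients with a given dimension vector form a projective variety, on which $\C^*$ acts through the grading $c+Ks$. If it is non-empty it has a fixed point, which is $M_{A/C}$ for a path $B\leq C\leq A$. Match each upward step $j$ of $A-C$ with the first later step $j'$ that returns to the previous level. The pairs $(j,j')$ are inversions of $\theta$, and $A-C$ is the sum of the indicator functions of the intervals $[j,j'-1]$.
\end{proof}

The next lemma is a form of the compatibility of Bongartz completion with mutation; compare \cite{CGY,CWZ}. We include a proof.

\begin{lemma}\label{complete}
Work in the stable category of $\cC_w$.
\begin{enumerate}
\item Let $T_0$ be a reachable cluster-tilting object and $U\in\add T_0$. Suppose given a triangle $U\to M\to X\to U[1]$ or $X\to M\to U\to X[1]$, with $X$ reachable and $\Ext^1(M,U)=0$. Then $M\oplus U$ is reachable from $T_0$ by mutations which keep every summand of $U$.
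\item A rigid direct sum of reachable objects is reachable.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) follows from (1) applied to split triangles. The two cases of (1) are exchanged by passing to the opposite category, so we treat the first.

For a rigid object $Y$, complete a minimal left $\add U[1]$-approximation to a triangle
\[
U_Y\longrightarrow Y^U\longrightarrow Y\longrightarrow U_Y[1].
\]
The approximation property and the rigidity of $U$ give $\Ext^1(Y^U,U)=0$, and hence $\Ext^1(U,Y^U)=0$. So both maps in
\[
\Ext^1(Y,U_Y)\longrightarrow\Ext^1(Y,Y^U)\longrightarrow\Ext^1(Y^U,Y^U)
\]
are surjective. Their composite factors through $\Ext^1(Y^U,U_Y)=0$. Thus $Y^U\oplus U$ is rigid.

Let $T$ be cluster-tilting and $Y\in\add T$. The index with respect to $T[-1]$ is additive on a triangle whenever $\Hom(T[-1],-)$ makes its second map surjective \cite[Proposition 2.2]{P}. Since $\Hom(T[-1],Y)=0$, this applies to $Y[-1]\to U_Y\to Y^U\to Y$ and gives
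\[
\ind Y[-1]=\ind U_Y-\ind Y^U.
\]
As $Y$ runs over the indecomposable summands of $T$, the left sides form a basis. Consequently, for any $Y\in\add T$, the object $Y^U\oplus U$ has at least as many non-isomorphic indecomposable summands as $Y$.

Taking $Y=T$ shows that $T^U\oplus U$ is cluster-tilting. If $T'$ is a mutation of $T$, take $Y$ to be their common part. We see that $T^U\oplus U$ and $(T')^U\oplus U$ either have the same summands or differ by one mutation.

Now join $T_0$ by mutations to some $T$ with $X\in\add T$, and apply the construction to every term. Since $T_0^U=T_0$, we obtain a sequence of mutations from $T_0$ to $T^U\oplus U$ in which every term contains the summands of $U$. Finally, $\Ext^1(M,U)=0$ implies that the given map $X\to U[1]$ is a left approximation. So $M\in\add(X^U\oplus U)$.
\end{proof}

\begin{lemma}\label{change}
If $M_\theta$ is reachable in one category $\cC_w$, then it is reachable in every $\cC_w$ which contains it.
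\end{lemma}

\begin{proof}
By Lemma \ref{member}, the elements $w$ with $M_\theta\in\cC_w$ form an intersection of half-spaces of the Coxeter complex. A minimal gallery between two of them stays in this set. So it suffices to compare $w=s_{i_r}\cdots s_{i_1}$ with $w'=s_{i_{r-1}}\cdots s_{i_1}$, for a module $X\in\cC_{w'}\subset\cC_w$.

By (C1), $V_r$ is projective in $\cC_w$, and counting summands shows that $V_r\notin\cC_{w'}$. So $T\mapsto T\oplus V_r$ carries cluster-tilting objects and mutations of $\cC_{w'}$ to those of $\cC_w$. If $X$ is reachable in $\cC_{w'}$, it is therefore reachable in $\cC_w$.

Conversely, let $X$ be reachable in $\cC_w$, and let $U$ be the sum of the indecomposable projective objects of $\cC_{w'}$. Then $U\in\add V$ and $\Ext^1(X,U)=0$. Lemma \ref{complete}(1), applied to the split triangle, reaches $X$ from $V$ without exchanging a summand of $U$. By the uniqueness of exchange, each of these mutations in turn comes from a mutation in $\cC_{w'}$.
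\end{proof}

\begin{lemma}\label{reflect}
Suppose that $w(i)>w(i+1)$, and put $w'=ws_i$. If $X$ is reachable in $\cC_{w'}$, then $\Sigma_i^+X$ is reachable in $\cC_w$.
\end{lemma}

\begin{proof}
Choose a reduced expression of $w$ with $i_1=i$, so that $V_1=S_i$. Let $V'=V_2'\oplus\dots\oplus V_r'$ be the module attached to $w'=s_{i_r}\cdots s_{i_2}$. By (C4), $S_i\notin\cC_{w'}$, so $\Hom(-,S_i)$ vanishes on $\cC_{w'}$. In particular the partition of $V_k'$ has no removable box of residue $i$. Lemma \ref{reflectshape} now gives
\[
\Sigma_i^+V_k'\simeq V_k\quad(i_k\not\equiv i),\qquad
\Sigma_i^+V_k'\simeq V_k/S_i\quad(i_k\equiv i).
\]
Every object of $\cC_{w'}$ is a quotient of an object of $\add V'$ with kernel in $\cC_{w'}$. Exactness therefore gives $\Sigma_i^+\cC_{w'}\subset\cC_w$.

Let $P$ be the indecomposable projective object of $\cC_w$ with socle $S_i$. It is not in $\Sigma_i^+\cC_{w'}$. Counting summands shows that $T\mapsto\Sigma_i^+T\oplus P$ carries cluster-tilting objects and mutations of $\cC_{w'}$ to those of $\cC_w$.

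It remains to show that $\Sigma_i^+V'\oplus P$ is reachable. By Lemma \ref{complete}(2) we need only reach each summand $V_k/S_i$. We have $\Ext^1(V_k,V_k/S_i)=0$, because $V_k$ is projective in the category attached to $s_{i_k}\cdots s_{i_1}$. So (C2) and Lemma \ref{complete}(1) apply to the triangle $V_k\to V_k/S_i\to S_i[1]\to V_k[1]$.
\end{proof}

\section{Classification of Cluster Minors:}

\begin{lemma}\label{choose}
Let $\theta$ be connected. Then $M_\theta$ lies in some $\cC_w$ if and only if {\rm(A)} holds. If moreover $a_c\leq a_{c+1}$ on every $i$-pair, then $w$ can be chosen with $w(i)>w(i+1)$.
\end{lemma}

\begin{proof}
If (A) fails then $\theta$ has an inversion $(j,j+n)$. Since $w(j+n)=w(j)+n$, Lemma \ref{member} excludes every $w$.

If (A) holds then, with our normalization, $\mathsf A=\{j\mid a_j=1\}$ meets each residue class in a left half-line. Sending the $n$ maxima of these half-lines to $n$ suitable consecutive integers defines an affine permutation $w$ for which $w(\mathsf A)$ is a left half-line of $\Z$. By Lemma \ref{member}, $M_\theta\in\cC_w$ for any such $w$.

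If $w(i)<w(i+1)$, then $a_c\geq a_{c+1}$ on every $i$-pair. Under the additional hypothesis $\mathsf A$ is then $s_i$-invariant, and we may replace $w$ by $ws_i$.
\end{proof}

\begin{Prop}\label{reach}
A rigid skew-shape module is reachable in every $\cC_w$ which contains it.
\end{Prop}

\begin{proof}
Let $\nu(\theta)$ be the number of inversions of $\theta$ up to translation by $(n,n)$. We argue by lexicographic induction on $(\nu(\theta),|\theta|)$. The empty shape is trivial. If $\theta$ is disconnected, apply the inductive hypothesis to its components and use Lemma \ref{complete}(2).

So let $\theta$ be connected, and let $M=M_\theta$ be rigid and lie in some $\cC_w$. Condition (A) holds by Lemma \ref{choose}, and (B) holds by Propositions \ref{AB} and \ref{ext}. Let $i$, $\sigma$ and $\rho$ be as in Lemma \ref{pivot}, and put $S=S_i$. By Lemmas \ref{change} and \ref{choose} it suffices to treat a single $w$ with $w(i)>w(i+1)$. Then $S$ is reachable in $\cC_w$, being $V_1$ for a suitable reduced expression.

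\medskip\noindent
{\it Case 1: $\sigma=0$.} Lemma \ref{reflectshape} applies. So $M\simeq\Sigma_i^+M_{\theta^\flat}$, and $M_{\theta^\flat}$ is rigid.

The window of $\theta$ is $s_i$-invariant and contains every inversion $(j,j')$ of $\theta^\flat$. Such an inversion is not an $i$-pair. Hence $(s_ij,s_ij')$ is an inversion of $\theta$ which is not an $i$-pair. By Lemma \ref{member} this gives $M_{\theta^\flat}\in\cC_{ws_i}$. By Lemma \ref{pivot}(2) it also gives $\nu(\theta^\flat)<\nu(\theta)$. So $M_{\theta^\flat}$ is reachable by induction, and $M$ is reachable by Lemma \ref{reflect}.

\medskip
Suppose from now on that $\sigma\geq1$. The socle boxes of residue $i$ correspond to the $i$-pairs on which $b$ reads $(1,0)$. So $\dim\Hom(S,M)=\sigma$, and there is an exact sequence
\begin{equation}\label{socle}
0\longrightarrow S^\sigma\longrightarrow M\longrightarrow Q\longrightarrow0.
\end{equation}
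Here $Q\in\cC_w$ is the module of a smaller shape, all of whose inversions are inversions of $\theta$.

We check that $Q$ is rigid. Since $S$ is rigid, $\Hom(S,Q)=0$. Hence there is an exact sequence
\[
0\to\Hom(Q,S^\sigma)\to\End M\to\End S^\sigma\oplus\End Q\to\Ext^1(Q,S^\sigma).
\]
Together with \eqref{CB} it gives $\dim\End M\geq\dim\End S^\sigma+\dim\End Q+(Q,S^\sigma)$. Applying \eqref{CB} again yields $\dim\Ext^1(M,M)\geq\dim\Ext^1(Q,Q)$. So $Q$ is rigid, and it is reachable by induction.

Let $\kappa$ be the number of $i$-pairs on which $a$ reads $(0,1)$, so that $\kappa=\dim\Hom(M,S)$. By Lemma \ref{pivot}(1),
\[
(M,S)=\sum_{c\equiv i}\big((b_c-b_{c+1})-(a_c-a_{c+1})\big)=\sigma-\rho+\kappa.
\]
Thus \eqref{CB} gives $\dim\Ext^1(M,S)=\rho$. By Lemma \ref{pivot}(3), one of the following cases applies.

\medskip\noindent
{\it Case 2: $\sigma=1$.} The map $\End M\to\Hom(S,M)$ is surjective, so $\Ext^1(Q,M)$ embeds in $\Ext^1(M,M)=0$. Apply Lemma \ref{complete}(1) to \eqref{socle} with $X=S$ and $U=Q$.

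\medskip\noindent
{\it Case 3: $\rho=0$.} Apply Lemma \ref{complete}(1) to \eqref{socle} with $U=S^\sigma$ and $X=Q$.

\medskip\noindent
{\it Case 4: $\rho=1$.} Take a non-split sequence $0\to S\to M^+\to M\to0$. It lies in $\cC_w$ and its class spans $\Ext^1(M,S)$. Since $S$ and $M$ are rigid, the long exact sequences give
\[
\Ext^1(M^+,S)=0,\qquad\Ext^1(M,M^+)=0.
\]
The kernel of $M^+\to Q$ is $S^{\sigma+1}$, so $M^+$ is reachable as in Case 3. By (C2), $S[1]$ is reachable too. Apply Lemma \ref{complete}(1) to the triangle $M^+\to M\to S[1]\to M^+[1]$ with $U=M^+$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{main}:}
Statements (2) and (3) are equivalent by Proposition \ref{ext} and Lemma \ref{member}. Statement (2) implies (1) by Proposition \ref{reach}, Theorem \ref{minor} and (C2).

Assume (1). Then $\varphi_{M_\theta}=\varphi_R$, where $R\in\add T$ and $T$ is a reachable cluster-tilting object. Let $(j,j')$ be an inversion of $\theta$. Choose a standard tableau which ends with the boxes of the corresponding ribbon, and let ${\bf d}$ be its residue sequence. By Theorem \ref{euler},
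\[
\chi(\cF_{\bf d}(R))=\chi(\cF_{\bf d}(M_\theta))>0.
\]
So $R$ has a quotient with dimension vector $\alpha_j+\dots+\alpha_{j'-1}$, and (C4) gives $w(j)>w(j')$. Hence $M_\theta\in\cC_w$.

Now apply (C3) to $M_\theta$. If $\Ext^1(T,M_\theta)$ were non-zero, the zero submodule and the whole module would contribute two distinct Laurent monomials, each with coefficient one. But $\varphi_R$ is a single monomial in the cluster of $T$. So $\Ext^1(T,M_\theta)=0$ and $M_\theta\in\add T$, which proves (2).

Since a cluster is algebraically independent, it also follows that $M_\theta\simeq R$. So the minor is a cluster variable exactly when $M_\theta$ is indecomposable, that is, when $\theta$ is connected. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{variables}:}
The shape $\theta(I,J)$ is connected with window $[p,q]$, and $a$ and $b$ are its steps there. By Lemma \ref{choose}, its module lies in some $\cC_w$ exactly when (A) holds. In that case the shape is non-crossing exactly when (B) holds, by Proposition \ref{AB}(1). Now apply Theorem \ref{main}. \qed

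\medskip\noindent
{\bf Proof of Corollary \ref{two}:}
Recall that a partition is an $n$-core exactly when its steps satisfy $a_j\geq a_{j+n}$ for all $j$. For the shape of a partition, $b$ reads $1\cdots10\cdots0$. So (B) is automatic, and (A) is the core condition.

Let $n=2$ and assume (A) and (B). Since $a_p=0$ and $a_q=1$, condition (A) forces $a$ to read $0101\cdots01$ on the window. So the outer partition is a staircase. Unless the shape is a single box, connectedness forces $b$ to begin with $11$ and end with $00$. Along either residue class $b$ then starts with $1$ and ends with $0$, and by (B) it avoids $1,0,1,0$. So it is decreasing along each class. The inner partition is therefore a $2$-core, that is, a staircase. Conversely, a connected difference of two cores satisfies (A) and (B). \qed

\medskip
Combining Propositions \ref{AB} and \ref{ext} with Theorem \ref{variables} also accounts for the rigid modules which lie in no $\cC_w$.

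\begin{Cor}
Let $\theta$ be connected. Then $M_\theta$ is rigid if and only if the minor of $\theta$, or the minor of its half-turn, is a cluster variable of some $\cA_w$.
\end{Cor}

\begin{Rem}
The extremal vectors of a fundamental representation are indexed by $n$-cores. So its non-zero generalized minors on $U_+$ are the minors of the shapes $\lambda/\mu$ in which both partitions are $n$-cores. Theorem \ref{variables} gives more cluster variables than these. Take $n=3$ and $\theta=(4,4,3,3,2,2,1,1)/(3)$. On the window,
\[
a=011\,011\,011\,011,\qquad b=111\,111\,100\,010.
\]
Condition (A) holds. The sequences in (B) for $k=1,2,3$ are
\[
(0,0,0,0,1,1,1,-1,0),\qquad(0,1,1,1,0,1),\qquad(1,0,1),
\]
so the minor of $\theta$ is a cluster variable. By the proof of Theorem \ref{main}, any shape with the same minor has an isomorphic module, and is therefore a translate of $\theta$. The entry $-1$ shows that no translate of $\theta$ is a difference of $3$-cores.
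\end{Rem}

\end{document}
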